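# Exact size dependence of "classical entanglement" in the Discrete Non-Linear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giachello, Iubini, Livi and Gradenigo proposed that the entropy of one site of the Discrete Non-Linear Schrödinger Equation (DNLSE), which they call *classical entanglement*, grows as $\log N$ in the localized phase. We determine its size dependence rigorously in the microcanonical ensemble, with the hopping term retained and in any dimension. The Shannon entropy does not grow: it converges, with an explicit $N^{-1/2}$ correction. A logarithmic law holds instead for the Rényi entropies of the local energy, $S_q\simeq\frac{1-3q}{2(1-q)}\log N$, precisely when the system is localized and $q<1/3$. We also obtain the entropy of subsystems ranging from one site to a macroscopic fraction of the lattice. The mutual information of two macroscopic regions tends to a finite, explicit limit, which is the same throughout the localized phase for every hopping strength and dimension.

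## 1. Introduction

The DNLSE conserves mass and energy. When their densities $a$ and $e$ satisfy $e>2a^2$, no grand-canonical state exists [1]. Rumpf argued that the excess energy then collects in one breather, surrounded by a background at infinite temperature [2]. Gradenigo, Iubini, Livi and Majumdar described this phase in the microcanonical ensemble, by a large-deviation calculation that neglects the hopping term [3].

Giachello, Iubini, Livi and Gradenigo [4] then asked how strongly a part of the localized system is correlated with the rest. In analogy with entanglement entropy, they considered the entropy $S_{\rm ent}$ of the marginal distribution of one site. From simulations, and from a numerical integration of the marginal of [3], they concluded that $S_{\rm ent}\sim\log N$ in the localized phase, while it is constant in the homogeneous one.

The present work has two purposes. The first is to establish which logarithmic law is true. We set $a=1$ and $\Delta=e-2$. We prove that $S_{\rm ent}\le1+\log2$ at every size and energy, so the law of [4] cannot hold asymptotically. For $\Delta>0$ the actual behaviour is

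$$S_{\rm ent}=1-\gamma_E+\log2-\Big(2\sqrt\Delta+\frac1{2\sqrt\Delta}\Big)N^{-1/2}+o(N^{-1/2}),\tag{1}$$

where $\gamma_E$ is Euler's constant. The contrast between the phases proposed in [4] is nevertheless real for Rényi entropies of low order:

$$S_q=\frac{1-3q}{2(1-q)}\log N+O(1)\qquad(\Delta>0,\ 0<q<1/3).\tag{2}$$

In all other cases $S_q$ is bounded above.

The second purpose is to measure non-separability directly. We compute the entropy of large subsystems down to its constant term, and from it their mutual information. All results concern the full Hamiltonian with both constraints imposed exactly.

Section 2 introduces the model and earlier results. Section 3 sets up the method, and Section 4 applies it to the one-site distribution in both phases. Section 5 contains the results on classical entanglement, and Section 6 the conclusions. Two technical steps are carried out in Appendices A and B.

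## 2. Localization in the DNLSE: model and known results

Let $\Lambda=(\mathbb Z/\ell\mathbb Z)^d$ have $N=\ell^d$ sites. With $z_j\in\mathbb C$ and $m_j=|z_j|^2$, the mass and energy are

$$\mathcal A=\sum_jm_j,\qquad \mathcal H=\sum_jm_j^2+K,\qquad K=J\sum_{\langle ij\rangle}(\bar z_iz_j+z_i\bar z_j).$$

Here $J$ is any real number, and [4] treats $d=J=1$. The microcanonical average $\langle\cdot\rangle$, with probability $\Pr$, has weight $\delta(\mathcal A-aN)\delta(\mathcal H-eN)$. We understand it as a limit of thin shells and assume that its normalization is positive.

Rescaling $z$ maps $(a,e,J)$ to $(1,e/a^2,J/a)$ and shifts the entropies by constants per site, so we take $a=1$. Translation invariance then gives $\langle m_j\rangle=1$.

Three regimes are known.

- **Homogeneous phase, $e<2$.** The temperature is positive. For $J=0$, Chatterjee proved convergence of the one-site law and of all its moments, also at $e=2$ [5].
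- **Pseudo-localized regime, $0<e-2\lesssim N^{-1/3}$.** According to [3], a first-order transition occurs at this scale. We keep $e$ fixed as $N\to\infty$, so we do not study this window.
- **Localized phase, $e>2$.** For $J=0$, one site carries a mass close to $M=\sqrt{\Delta N}$ and the others are asymptotically exponential [5–7]. Arezzo and Scardicchio recently bounded the $J=0$ partition function up to polynomial factors [8]. Condensation in the Bose–Hubbard model is studied in [9].

These results do not determine the entropies of marginals. The breather appears in the one-site law as a bump of weight $1/N$ that escapes to infinity, which weak convergence does not detect. Rényi entropy densities of a whole condensing system were computed in [10], where the condensate does not contribute.

## 3. Methods

Constants $c,C>0$ may depend on $d,J,e$ and on fixed parameters such as $\eta>0$ and $q$. They do not depend on $N$, which is taken large. Limits hold along every sequence satisfying the stated hypotheses.

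### 3.1 Gaussian representation

Let $\mathbb E$ be the average over independent $z_j$ with density $\pi^{-1}\mathrm e^{-m_j}$. The function $u(m)=m^2-4m+2$ has mean $0$ and variance $4$, and is uncorrelated with $m$. For $B\subset\Lambda$ and a field $h\in\mathbb C^B$, define

$$X_B=\sum_{j\in B}(m_j-1),\qquad Y_B^h=\sum_{j\in B}u(m_j)+K_B+2\,\mathrm{Re}\sum_{j\in B}\bar h_jz_j,$$

where $K_B$ is the hopping energy inside $B$. Let $p^h_{B,L}(x,y)$ be the joint density of $(X_B,Y^h_B)$ restricted to the event $\max_Bm_j\le L$. We omit $L$ when it is infinite and $h$ when it is zero.

The microcanonical measure is the Gaussian measure conditioned on $X_\Lambda=0$ and $Y_\Lambda=\Delta N$. The densities we use are continuous by Lemma 1 below, so the thin-shell limit amounts to evaluating them at this point. Put $Z=p_\Lambda(0,\Delta N)$. Relative to the Gaussian measure, the marginal on $A=\Lambda\setminus B$ has density

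$$R_A=\frac{p_B^h(-X_A,\ \Delta N-Y_A)}{Z},\qquad h_j=J\sum_{i\in A,\ i\sim j}z_i.\tag{3}$$

Wherever $R_A\neq0$, the mass constraint gives $\|h\|^2\le CN$.

Let $\partial B$ be the set of bonds leaving $B$. We call $(B,h)$ *regular of fraction* $\beta>0$ if $|B|/N\to\beta$, $|\partial B|=o(N)$ and $\|h\|^2=o(N)$. With $\varphi_v$ the centred normal density of variance $v$, set

$$\sigma^2=4+2dJ^2,\qquad Q_\beta(x,y)=\varphi_\beta(x)\,\varphi_{\beta\sigma^2}(y).$$

**Lemma 1.** *Let $4\le L\le\infty$ and $\lambda\ge0$ satisfy $\lambda L\le3/4$ and $\lambda^2(N+\|h\|^2)\le C$. The choice $\lambda=0$ is allowed for all $L$ and $h$.*

*(a) For every $B$, $\ \mathbb E[\mathrm e^{\lambda Y_B^h};\max_Bm_j\le L]\le C$.*

*(b) If $|B|\ge\eta N$, then $p^h_{B,L}$ is continuously differentiable and*

$$|\nabla^np^h_{B,L}(x,y)|\le CN^{-1-n/2}\mathrm e^{-\lambda y},\qquad n=0,1.$$

*(c) If $(B,h)$ is regular of fraction $\beta$ and $L\ge N^{1/4}$, then $Np^h_{B,L}(\sqrt Nx,\sqrt Ny)\to Q_\beta(x,y)$ uniformly, together with first derivatives.*

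The proof is in Appendix A. The tilt $\lambda$ is a negative inverse temperature made admissible by a cutoff, a device also used in [8,11].

### 3.2 The breather contribution

Let $e>2$, and write $M=\sqrt{\Delta N}$ and $\tau^2=\sigma^2/(4\Delta)$. The next lemma is an estimate of Nagaev's one-big-jump type [12], in the form with boundary fields and derivatives that the entropies require.

**Lemma 2.** *Let $|B|\ge\eta N$, $\|h\|^2\le CN$ and $\max_j|h_j|^2\le CM$.*

*(a) If $y\ge M^2/2$ and $w=\min(\sqrt y,M)$, then $p_B^h(x,y)\le C\mathrm e^{-w}$.*

*(b) If $(B,h)$ is also regular of fraction $\beta$, then, locally uniformly and together with first derivatives,*

$$\mathrm e^Mp_B^h(\sqrt Nx,M^2+\sqrt Ny)\to P_\beta(x,y)=\frac{\beta\,\mathrm e^{-2+\beta\tau^2/2}}{2\sqrt\Delta}\,\varphi_\beta(x-\sqrt\Delta)\,\mathrm e^{-y/(2\sqrt\Delta)}.$$

*Proof.* Sort configurations by their largest mass $r$ and its position $k$:

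$$p_B^h=p^h_{B,M/4}+\sum_{k\in B}\int_{M/4}^\infty g_k(r)\,dr,$$

$$g_k(r)=\mathrm e^{-r}\int_0^{2\pi}\frac{d\theta}{2\pi}\;p^{h'}_{B\setminus k,\,r}\big(x-r+1,\ y-u(r)-2\,\mathrm{Re}\,\bar h_kz_k\big).$$

Here $z_k=\sqrt r\,\mathrm e^{i\theta}$, and $h'$ is $h$ with $Jz_k$ added on the neighbours of $k$.

Lemma 1(b) with $\lambda=3/M$ bounds the first term and its gradient by $C\mathrm e^{-2w}$, since $w\ge M/\sqrt2$.

For $M/4<r\le w$, take $\lambda=3/(4r)$. Then $\lambda\big(u(r)+2|h_k|\sqrt r\big)\le3r/4+C$, so the exponential factor in $g_k$ is at most $C\exp[-r/4-3w^2/(4r)]$. Moreover,

$$\frac r4+\frac{3w^2}{4r}-w=\frac{(w-r)(3w-r)}{4r}\ge\frac{w-r}2.$$

For $r>w$, take $\lambda=0$. In both cases the derivatives in $(x,y)$ obey

$$|\nabla^ng_k(r)|\le CN^{-1-n/2}\,\mathrm e^{-w-|r-w|/2},\qquad n=0,1.\tag{4}$$

Integrating over $r$ and summing over $k$ proves (a).

In (b) we have $w=M+O(1)$. Put $r=M+2+s$, so that $u(r)=M^2+2Ms+s^2-2$. All but $o(N)$ sites have $|h_k|\le1$, and for these Lemma 1(c) gives

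$$N\mathrm e^Mg_k(M+2+s)\to\mathrm e^{-2-s}\,Q_\beta\big(x-\sqrt\Delta,\ y-2\sqrt\Delta\,s\big),\tag{5}$$

together with first derivatives. The bound (4) justifies dominated convergence and makes the remaining sites negligible. The integral of (5) over $s$, multiplied by $\beta$, is $P_\beta$. ∎

In particular,

$$\mathrm e^MZ\to Z_*=P_1(0,0)=\frac{\exp[-2+(\tau^2-\Delta)/2]}{2\sqrt{2\pi\Delta}}.\tag{6}$$

## 4. The one-site distribution

Let $f(r)$ be the microcanonical density of $m_0$.

### 4.1 Localized phase

Let $G_A$ be the event that some mass in $A$ exceeds $M/4$.

**Proposition 3.** *For $e>2$,*

$$f(r)\le C\mathrm e^{-r/3}+CN^{-1}\mathrm e^{-|r-M|/2}.\tag{7}$$

*For fixed $r$ and $s$,*

$$f(r)\to\mathrm e^{-r},\qquad Nf(M+2+s)\to\varphi_{\tau^2}(s+\tau^2).\tag{8}$$

*Except with probability $O(\mathrm e^{-cM})$, exactly one mass exceeds $M/4$. Hence $\Pr(G_A)=|A|/N+O(\mathrm e^{-cM})$ for every $A$.*

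*Proof.* By (3), $f(r)=\mathrm e^{-r}p^h_{\Lambda\setminus0}(1-r,M^2-u(r))/Z$. For $r\le2M/3$, Lemma 2(a) applies with

$$M-w\le(r^2+2)/M\le2r/3+C.$$

With (6) this gives $f(r)\le C\mathrm e^{-r/3}$. Lemma 2(b) gives the first limit in (8).

Now let $r>2M/3$. Configurations in which $m_0$ is the largest mass contribute $g_0(r)/Z$, with $B=\Lambda$, $h=0$ and $(x,y)=(0,M^2)$. Equations (4)–(6) give the second term of (7) and the second limit in (8).

In the other configurations some $m_k$ exceeds $r$. Sum over $k$ and apply Lemma 1(b) with $\lambda=0$ to $\Lambda\setminus\{0,k\}$. This part is at most $C\mathrm e^{-2r}/Z\le C\mathrm e^{-r/2}$, which completes (7) and does not affect (8).

It remains to count the large masses. The probability that none exceeds $M/4$ is $p_{\Lambda,M/4}(0,M^2)/Z\le C\mathrm e^{-M}$. By (7), some mass lies in $(M/4,2M/3]$ with probability at most $CN\mathrm e^{-M/12}$. Two masses exceed $2M/3$ with probability at most $CN\mathrm e^{-4M/3}/Z\le CN\mathrm e^{-M/3}$, again by Lemma 1(b). Translation invariance gives the last claim. ∎

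At $J=0$ the bump is centred at $M+2-1/\Delta$, in agreement with the heuristic value in [8].

### 4.2 Homogeneous phase

**Proposition 4.** *For $e\le2$, every moment $\langle m_0^k\rangle$ is bounded uniformly in $N$.*

*Proof.* At $e=2$, Lemma 1 gives $Z\sim Q_1(0,0)/N$ and hence $f(r)\le C\mathrm e^{-r}$.

For $e<2$ we use generalized equipartition [13] on the sphere $\Sigma=\{\mathcal A=N\}$. Let $V(E)$ be the volume of $\Sigma\cap\{\mathcal H\le E\}$, and let $T=V/V'$ at $E=eN$. At a regular value of $\mathcal H$, the divergence theorem gives, for smooth $F$,

$$\langle\nabla_\Sigma F\cdot\nabla_\Sigma\mathcal H\rangle=\frac TV\int_{\mathcal H\le E}\nabla_\Sigma^2F.\tag{9}$$

If $F$ is homogeneous of degree $n$, then $\nabla^2_\Sigma F=\nabla^2F-n(n+2N-2)F/N$. Thus $F_k=\sum_jm_j^k$ and $K$ satisfy

$$\nabla_\Sigma^2F_k=4k^2F_{k-1}-\frac{4k(k+N-1)}NF_k\le C_kN,\qquad\nabla^2_\Sigma K=-4K.$$

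On the energy shell, $|K|\le CN$ and $F_2\le CN$. Young's inequality gives $|\nabla F_k\cdot\nabla K|\le C_kF_k$. Therefore

$$\nabla_\Sigma F_k\cdot\nabla_\Sigma\mathcal H=8kF_{k+1}+\nabla F_k\cdot\nabla K-\frac{2kF_k(4F_2+2K)}N\ge F_{k+1}-C_kN.$$

Inserting $F_k$ in (9) yields

$$\langle m_0^{k+1}\rangle\le C_k(1+T).\tag{10}$$

To bound $T$, choose $F=\frac N{2(N+1)}F_2+K$. On $\{\mathcal H\le eN\}$,

$$\nabla^2_\Sigma F=\frac{8N^2}{N+1}-4\mathcal H\ge4(2-e)N-8.$$

Also $|\nabla F||\nabla\mathcal H|\le C(F_3+N)$. Equations (9) and (10) now give

$$T\le C(1+\langle m_0^3\rangle)\le C(1+\langle m_0^4\rangle^{3/4})\le C(1+T)^{3/4}.$$

So $T$ is bounded, and (10) bounds every moment. The constants are locally uniform in $e<2$. Regular values are dense and the moments are continuous in $e$, so the bounds extend to critical values. ∎

## 5. Classical entanglement

Following [4], let $\mu(\varepsilon)$ be the density of the local energy $\varepsilon=m_0^2$. We consider

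$$S_{\rm ent}=-\int\mu\log\mu\,d\varepsilon,\qquad S_q=\frac1{1-q}\log\int\mu^q\,d\varepsilon.$$

For $A\subset\Lambda$, let $S_A$ be the Shannon entropy of $(z_j)_{j\in A}$ with respect to Lebesgue measure. This is the general definition of classical entanglement in [4]. Since $\langle m_j\rangle=1$,

$$S_A=|A|(1+\log\pi)-D_A,\qquad D_A=\langle\log R_A\rangle\ge0.\tag{11}$$

The phase of $z_0$ is uniform, so a change of variables gives

$$S_{\rm ent}=1+\log2-D_{\{0\}}+\langle\log m_0\rangle.\tag{12}$$

### 5.1 Which entropies grow logarithmically

Jensen's inequality gives $\langle\log m_0\rangle\le0$, so (12) implies

$$S_{\rm ent}\le1+\log2\qquad\text{at every size and energy.}$$

Histograms with a fixed bin width $\delta$ are bounded as well. The site average of $\varepsilon$ is at most $e+2d|J|$ in every configuration. Comparison with a geometric law then bounds their entropy by $1+\log[1+(e+2d|J|)/\delta]$, along any trajectory.

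The bump in the analytical marginal of [4] has weight $1/N$ and height of order $N^{-3/2}$. It therefore contributes only about $\frac32N^{-1}\log N$ to $S_{\rm ent}$. Rényi entropies of low order give it more weight.

**Theorem 5.** *Fix $0<q<1$. If $e\le2$, then $S_q$ is bounded above as $N\to\infty$. If $e>2$, then*

$$\mathrm e^{(1-q)S_q}=(1+o(1))\Big[2^{1-q}q^{q-2}\,\Gamma(2-q)+q^{-1/2}(2\pi\sigma^2)^{\frac{1-q}2}N^{\frac{1-3q}2}\Big].$$

*In particular, for $e>2$ and $q<1/3$,*

$$S_q=\frac{1-3q}{2(1-q)}\log N+\frac12\log\big[2\pi(4+2dJ^2)\big]-\frac{\log q}{2(1-q)}+o(1).$$

Since $S_q\le S_{\rm ent}$ for $q>1$, growth occurs if and only if $e>2$ and $q<1/3$.

*Proof.* For $e\le2$, choose an integer $k>(1-q)/q$. Hölder's inequality gives

$$\int\mu^q\,d\varepsilon\le\langle(1+\varepsilon)^k\rangle^q\Big(\int_0^\infty(1+\varepsilon)^{-kq/(1-q)}d\varepsilon\Big)^{1-q},$$

which is bounded by Proposition 4.

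For $e>2$, write $\int\mu^qd\varepsilon=\int f(r)^q(2r)^{1-q}dr$ and split the integral at $M/2$. By (7), $f\le C\mathrm e^{-r/3}$ below this point and $f\le CN^{-1}\mathrm e^{-|r-M|/6}$ above it. Dominated convergence and (8) apply to each part. The first tends to $\int\mathrm e^{-qr}(2r)^{1-q}dr$. The second is asymptotic to

$$N^{-q}(2M)^{1-q}\int\varphi_{\tau^2}^q=N^{-q}q^{-1/2}(8\pi M^2\tau^2)^{(1-q)/2}.$$

Finally, $4M^2\tau^2=\sigma^2N$. ∎

The threshold $1/3$ comes from the competition between the weight $1/N$ of the bump and its width $\sqrt N$ in energy. In the mass variable the width is of order one, and (7) shows that no such growth occurs. Thus (2) signals localization, but correlations must be measured on larger subsystems.

### 5.2 Subsystems of arbitrary size

Define

$$\Phi(\alpha)=\frac{3\alpha-1}2\log(1-\alpha),\qquad b=1+\frac{\Delta-\tau^2}2-\frac12\log(2\pi\tau^2).$$

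**Theorem 6.** *Let $e>2$ and $|A|\le(1-\eta)N$, and write*

$$S_A=|A|(1+\log\pi)-\frac{|A|}N\sqrt{\Delta N}+\frac{|A|}N\log N+\kappa_A.$$

*(a) For every such set, $|\kappa_A|\le C$.*

*(b) If $A$ is a rectangular box, possibly a single site, then $|\kappa_A|\le C|A|/N$.*

*(c) If $|A|/N\to\alpha\in(0,1)$ and $|\partial A|=o(N)$, then $\kappa_A\to\Phi(\alpha)-\alpha b$.*

In [4] the logarithm is interpreted as the entropy of the breather's position. That term is indeed present, multiplied by the probability $|A|/N$ that $A$ contains the breather.

*Proof of (a).* Put

$$W=\log R_A-(M-\log N)\mathbf 1_{G_A}.$$

By (11) and Proposition 3, $\kappa_A=-\langle W\rangle+O(\mathrm e^{-cM})$. It suffices to show that

$$\Pr(|W|>t)\le C\mathrm e^{-ct}\qquad(t\ge0).\tag{13}$$

We start with the upper tail. On $G_A$, Lemma 1(b) with $\lambda=0$ and (6) give $R_A\le C\mathrm e^M/N$, so $W\le C$.

On $G_A^c$, the field in (3) satisfies the hypotheses of Lemma 2. Write $Y_A^+=\max(Y_A,0)$. If $Y_A\le M^2/2$, that lemma gives $R_A\le C\mathrm e^{M-w}\le C\mathrm e^{Y_A^+/M}$. Otherwise $R_A\le C\mathrm e^M\le C\mathrm e^{2Y_A/M}$. Lemma 1(a), with $L=M/4$ and $\lambda=3/M$, therefore yields

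$$\langle\mathrm e^{W/2};G_A^c\rangle=\mathbb E[R_A^{3/2};G_A^c]\le C\,\mathbb E[1+\mathrm e^{3Y_A/M};G_A^c]\le C.\tag{14}$$

For the lower tail, the definition of $R_A$ gives $\Pr(W<-t,G_A^c)\le\mathrm e^{-t}$. The event $\max_Am_j>M-t/2$ has Gaussian probability at most $N\mathrm e^{-M+t/2}$. On $G_A\cap\{W<-t\}$ we have $R_A<\mathrm e^{M-t}/N$. Hence

$$\Pr\big(G_A,\ W<-t,\ \max_Am_j>M-t/2\big)\le\mathrm e^{-t/2}.$$

The remaining event, $M/4<\max_Am_j\le M-t/2$, is empty for $t\ge3M/2$. For smaller $t$, (7) bounds its probability by $CN\mathrm e^{-M/12}+C\mathrm e^{-t/4}\le C\mathrm e^{-ct}$. This proves (13).

*Proof of (b).* By (a), we may assume $|A|\le N/2$. Such a box has disjoint translates whose union $\tilde A$ satisfies $cN\le|\tilde A|\le N/2$. Subadditivity of entropy and part (a) give

$$D_{\{0\}}\le\frac{D_A}{|A|}\le\frac{D_{\tilde A}}{|\tilde A|}\le\frac{M-\log N+C}N.$$

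For the matching lower bound, use the variational inequality $D_{\{0\}}\ge\langle\phi\rangle-\log\mathbb E\,\mathrm e^\phi$ with

$$\phi=(M-\log N-2|m_0-M|)\,\mathbf 1_{m_0>M/4}.$$

Direct integration gives $\mathbb E\,\mathrm e^\phi\le1+C/N$. Proposition 3 gives $\langle\phi\rangle\ge(M-\log N-C)/N$.

*Proof of (c).* By (13), it is enough to find the limiting law of $W$. Let $B=\Lambda\setminus A$, $\beta=1-\alpha$ and $\zeta_A=(X_A,Y_A)/\sqrt N$, and define $\zeta_B$ in the same way.

By (14), an event depending on the variables in $A$ that has vanishing Gaussian probability also has vanishing microcanonical probability on $G_A^c$. Apply this observation to the set of endpoints of $\partial A$. That set has $o(N)$ sites, so it contains the breather with vanishing probability. It follows that, in probability, $\|h\|^2=o(N)$ and the hopping energy across $\partial A$ is $o(\sqrt N)$.

On $G_A^c$, Lemma 2(b) gives $R_A=P_\beta(-\zeta_A)/Z_*+o(1)$ in probability. Under the Gaussian measure, $\zeta_A$ has limiting density $Q_\alpha$. By the uniform integrability (14), its microcanonical law restricted to $G_A^c$ tends to

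$$Q_\alpha(\zeta)\,P_\beta(-\zeta)/Z_*.\tag{15}$$

The events $G_A$ and $G_B^c$ coincide up to a vanishing probability. So on $G_A$ the vector $\zeta_B$ has the limiting law (15) with $\alpha$ and $\beta$ exchanged. The constraints give $(-X_A,M^2-Y_A)/\sqrt N=\zeta_B+o(1)$. Lemma 1(c) then yields $W=\log[Q_\beta(\zeta_B)/Z_*]+o(1)$ on $G_A$.

The two resulting Gaussian averages are evaluated in Appendix B. Their sum is $\lim\langle W\rangle=\alpha b-\Phi(\alpha)$. ∎

### 5.3 Mutual information

For disjoint sets, let $I(A:A')=S_A+S_{A'}-S_{A\cup A'}$. We always leave a fraction of the lattice unobserved, because the exact mass constraint makes $I(A:\Lambda\setminus A)$ infinite in every phase.

**Corollary 7.** *Let $e>2$.*

*(a) For every $A$ with $|A|\le(1-\eta)N$,*

$$0\le\sum_{j\in A}S_{\{j\}}-S_A\le C.$$

*Likewise $I(A:A')\le C$ whenever $|A\cup A'|\le(1-\eta)N$, even for interleaved sets.*

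*(b) Suppose $A$ and $A'$ have boundaries $o(N)$ and limiting fractions $\alpha,\alpha'>0$ with $\alpha+\alpha'<1$. Then*

$$I(A:A')\to\Phi(\alpha)+\Phi(\alpha')-\Phi(\alpha+\alpha').\tag{16}$$

*Proof.* All terms of Theorem 6 that are proportional to the volume cancel. ∎

The limit (16) depends on neither $e$, $J$ nor $d$, and it jumps at the threshold. Indeed, at $e=2$ Lemma 1 shows that $R_A$ is bounded and equals $Q_\beta(\zeta_A)/Q_1(0,0)+o(1)$ in probability. A Gaussian integral gives $D_A\to-\alpha-\log(1-\alpha)$, and hence

$$I(A:A')\to I_{\rm th}=\log\frac{(1-\alpha)(1-\alpha')}{1-\alpha-\alpha'}.$$

This is the familiar effect of conditioning on conserved sums [14]. Since $\Phi(x)=\log(1-x)-\frac32(1-x)\log(1-x)$, the localized limit (16) equals

$$I_{\rm th}+\tfrac32I_{\rm pos}.$$

Here $I_{\rm pos}>0$ is the limiting mutual information between the indicators of "the breather is in $A$" and "the breather is in $A'$". For small fractions, localization raises the mutual information from $\alpha\alpha'$ to $\frac52\alpha\alpha'$.

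### 5.4 The finite-size law for one site

**Theorem 8.** *For $e>2$, equation (1) holds.*

*Proof.* Theorem 6(b) gives $D_{\{0\}}=\sqrt{\Delta/N}+O(N^{-1}\log N)$. By (12), it remains to expand the average of $\chi=\log m_0+\gamma_E$, whose Gaussian mean is zero.

Let $U$ consist of $0$ and its neighbours. Let $\mathcal F$ be the event that all masses in $U$ are at most $\log^2N$. By (7), $f$ is bounded and $\Pr(\mathcal F^c)=O(1/N)$. Since also $m_0\le N$, we have $\langle|\chi|;\mathcal F^c\rangle=O(N^{-1}\log N)$.

On $\mathcal F$, the convergence of derivatives in Lemma 2(b) and the mean value theorem give, uniformly,

$$R_U=c_N+N^{-1/2}\Big[\frac{Y_U}{2\sqrt\Delta}-\sqrt\Delta\,X_U+o(1)\big(|X_U|+|Y_U|\big)\Big].$$

The term $c_N=p^h_{\Lambda\setminus U}(0,M^2)/Z$ is bounded and does not depend on $z_0$. Hence $\mathbb E[c_N\chi;\mathcal F]=o(1/N)$. The other two averages are

$$\mathbb E[\chi X_U]=\Gamma'(2)-\Gamma'(1)=1,\qquad\mathbb E[\chi Y_U]=\Gamma'(3)-4\Gamma'(2)+2\Gamma'(1)=-1.$$

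Thus $\langle\chi\rangle=-\big(\sqrt\Delta+\frac1{2\sqrt\Delta}\big)N^{-1/2}+o(N^{-1/2})$, and (1) follows. ∎

The entropy therefore approaches its limit slowly and from below. At $e=4.5$, the value used in [4], the correction in (1) is about $-3.48/\sqrt N$. It rises by about $0.25$ between $N=128$ and $N=4096$, and such a drift could resemble a logarithm over that range. We have not reanalysed the data of [4].

## 6. Conclusions

The one-site Shannon entropy of the DNLSE is bounded, and in the localized phase it obeys (1). Two logarithmic laws take the place of the one proposed in [4]. The Rényi entropies of the local energy with $q<1/3$ grow as $\log N$ exactly in the localized phase. The entropy of a subsystem contains the term $(|A|/N)\log N$.

The localized phase does carry long-range correlations, but their total amount is finite. Subsystems occupying up to any fixed fraction below one are additive up to a constant, and the mutual information of macroscopic regions has the universal limit (16). This supports, at the level of entropy, Rumpf's picture of a breather on an infinite-temperature background.

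Our results concern equilibrium at fixed $e$. The crossover through the pseudo-localized window, and the relaxation of these entropies under the Hamiltonian dynamics, are not addressed.

## Appendix A. Proof of Lemma 1

**Part (a).** Put $v=\frac76\lambda u(m)$. For $m\le L$ we have $v\le\frac78m+C$. Also $\mathbb E[u;m\le L]\le0$, because $\mathbb Eu=0$ and $u>0$ beyond $4$. The inequality $\mathrm e^v\le1+v+v^2\mathrm e^{\max(v,0)}$ then gives $\mathbb E[\mathrm e^v;m\le L]\le1+C\lambda^2$.

Let $\mathsf T$ be $J$ times the adjacency matrix of $B$. It is traceless and has bounded norm, so

$$\mathbb E\,\mathrm e^{7\lambda(K_B+2\mathrm{Re}\,h^\dagger z)}=\frac{\exp[49\lambda^2h^\dagger(1-7\lambda\mathsf T)^{-1}h]}{\det(1-7\lambda\mathsf T)}\le\mathrm e^{C\lambda^2(N+\|h\|^2)}.$$

Hölder's inequality with exponents $7/6$ and $7$ proves (a).

**Part (b).** The Fourier transform of $\mathrm e^{\lambda y}p^h_{B,L}$ is

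$$\psi(\xi)=\mathbb E\big[\mathrm e^{\lambda Y_B^h+i\xi_1X_B+i\xi_2Y_B^h};\ \max_Bm_j\le L\big].$$

We use the conditioning method of Dobrushin and Tirozzi [15]. Choose at least $|B|/(2d+1)$ pairwise non-adjacent sites of $B$, and fix the variables on the other sites. Under the tilted measure the chosen sites are independent, with weights

$$\omega_j(z)=\exp\big[-m+\lambda u(m)+2\lambda\,\mathrm{Re}\,\bar b_jz\big]\mathbf 1_{m\le L}.$$

Here $b_j$ is $h_j$ plus the field of the fixed neighbours. The hypotheses give $|\lambda b_j|\le C$, so each weight has integral at least $c$. Let $\phi_j(\xi)$ be the characteristic function of $(m-1,\ u(m)+2\,\mathrm{Re}\,\bar b_jz)$ under the normalized weight.

Write $z=\rho\,\mathrm e^{i\theta}$ and fix $\theta$. The phase in $\phi_j$ is a quartic polynomial $\Theta(\rho)$. Its coefficients of $\rho^4$ and $\rho^2$ are $\xi_2$ and $\xi_1-4\xi_2$.

Vinogradov's estimate [16, Theorem 1.1] states that a real polynomial $\Theta=\sum_{i\le4}c_i\rho^i$ satisfies $|\int_0^1\mathrm e^{i\Theta}d\rho|\le C(\max_{i\ge1}|c_i|)^{-1/4}$. After rescaling,

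$$\Big|\int_0^R\mathrm e^{i\Theta}d\rho\Big|\le C(1+R)|\xi|^{-1/4}\qquad(R>0).$$

Since $\lambda L\le3/4$, the amplitude $\rho\,\omega_j$ and its derivative are bounded by $C\mathrm e^{-\rho^2/8}$ on $[0,\sqrt L]$. Integration by parts gives $|\phi_j(\xi)|\le C|\xi|^{-1/4}$, uniformly in $b_j$.

Cramér's lemma [17, Chapter I] states that a characteristic function bounded in modulus by $k<1$ for $|t|\ge R$ is bounded by $1-(1-k^2)t^2/(8R^2)$ for $|t|<R$. Applied along rays, it combines with the previous bound to give $|\phi_j(\xi)|\le(1+c|\xi|^2)^{-1/16}$ for all $\xi$. Hence, by (a),

$$|\psi(\xi)|\le\psi(0)(1+c|\xi|^2)^{-cN}\le C(1+c|\xi|^2)^{-cN}.\tag{A.1}$$

It follows that $\int|\xi|^n|\psi|\,d\xi\le CN^{-1-n/2}$. Fourier inversion and $\lambda\le CN^{-1/2}$ prove (b).

**Part (c).** Take $\lambda=0$. The cutoff is violated with probability at most $N\mathrm e^{-L}\to0$, and the field term has variance $2\|h\|^2=o(N)$.

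The remaining terms, one per site and one per bond, are centred, have bounded third moments and have a dependency graph of bounded degree. They therefore obey the central limit theorem [18]. Each bond term has variance $2J^2$ and is uncorrelated with all other terms. There are $d|B|+o(N)$ bonds, so the limiting covariance of $(X_B,Y_B)/\sqrt N$ is $\mathrm{diag}(\beta,\beta\sigma^2)$.

Thus $\psi(\xi/\sqrt N)$ converges pointwise to the characteristic function of $Q_\beta$. By (A.1), it also converges in $L^1$ with weight $1+|\xi|$. Fourier inversion proves (c). ∎

## Appendix B. The constant term of the subsystem entropy

From Lemma 2 and (6),

$$\frac{P_\beta(-x,-y)}{Z_*}=\sqrt\beta\,\exp\Big[\frac{\Delta-\alpha\tau^2}2-\frac{(x+\sqrt\Delta)^2}{2\beta}+\frac y{2\sqrt\Delta}\Big].$$

The measure (15) therefore has total mass $\beta$. After normalization, $x$ and $y$ are independent Gaussian variables. The mean and variance of $x$ are $-\alpha\sqrt\Delta$ and $\alpha\beta$, and those of $y$ are $\alpha\sigma^2/(2\sqrt\Delta)$ and $\alpha\sigma^2$. The conditional mean of $W$ on $G_A^c$ thus tends to

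$$w_0=\tfrac12\log\beta+\tfrac\alpha2(\tau^2+\Delta-1).$$

On $G_A$ we average

$$\log\frac{Q_\beta(x,y)}{Z_*}=-\log\beta-\tfrac12\log(2\pi\tau^2)+2+\frac{\Delta-\tau^2}2-\frac{x^2}{2\beta}-\frac{y^2}{2\beta\sigma^2}$$

over the same Gaussian law with $\alpha$ and $\beta$ exchanged. The means of $x^2/(2\beta)$ and $y^2/(2\beta\sigma^2)$ are $(\beta\Delta+\alpha)/2$ and $(1+\beta\tau^2)/2$. This gives

$$w_1=-\log\beta-\tfrac12\log(2\pi\tau^2)+\tfrac32-\tfrac12(1+\beta)\tau^2+\tfrac\alpha2(\Delta-1).$$

Using $\alpha+\beta=1$, we obtain

$$\lim\langle W\rangle=\beta w_0+\alpha w_1=\frac{1-3\alpha}2\log(1-\alpha)+\alpha b=\alpha b-\Phi(\alpha).$$
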